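\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\mes}{mes}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Sums of reciprocals in residue rings\\ and short Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bourgain and Garaev showed that the congruence
$$
x_1^{-1}+\ldots+x_k^{-1}\equiv x_{k+1}^{-1}+\ldots+x_{2k}^{-1}\pmod m
$$
has at most $(N^{2k-1}/m+1)N^{k+o(1)}$ solutions in positive integers $x_i\le N$.
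We replace the factor in parentheses by its square root. The new bound holds,
up to a factor $N^{\e}$, for every $k$, every modulus $m$ and $N\le m^{c(\e)}$.
For $k=2$ such a bound is due to Heath-Brown. We give applications to bilinear
and to very short linear Kloosterman sums.
\end{abstract}

\section{Introduction}

Let $m$ be a large positive integer, about whose factorization nothing is assumed.
The inverse of $x$ modulo $m$ is written $x^*$, and a variable that occurs with
a star is understood to be coprime to $m$. A bar denotes the inverse modulo the
denominator of the fraction in which it appears.

This paper is about the number $J_{2k}=J_{2k}(N)$ of solutions of
\begin{equation}
\label{eq:J}
x_1^*+\ldots+x_k^*\equiv x_{k+1}^*+\ldots+x_{2k}^*\pmod m,\qquad 1\le x_1,\ldots,x_{2k}\le N.
\end{equation}
Karatsuba's method~\cite{Kar1} for short Kloosterman sums rests on upper bounds for
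this quantity. We improve the bound of Bourgain and Garaev~\cite{BG2} by a power of $N$
and derive two consequences for Kloosterman sums.

We put $e(z)=e^{2\pi iz}$ and $e_m(z)=e(z/m)$, and write $\|z\|$ for the distance
from $z$ to the nearest integer. In an upper bound, $N^{o(1)}$ stands for a quantity
that is $O(N^{\omega})$ for each fixed $\omega>0$.

\section{Statement of the results}

If $N^{2k-1}$ is somewhat smaller than $m$, then~\eqref{eq:J} is an equation between
rational numbers, and $J_{2k}\le N^{k+o(1)}$ by the work of Karatsuba. Using the geometry
of numbers, Bourgain and Garaev proved for all $N$ that
\begin{equation}
\label{eq:BG}
J_{2k}<(2k)^{90k^3}(\log N)^{4k^2}\Bigl(\frac{N^{2k-1}}{m}+1\Bigr)N^{k};
\end{equation}
see~\cite{BG1} for prime $m$ and~\cite[Theorem~1]{BG2} in general. The following is the main
result of the paper.

\begin{theorem}
\label{thm:main}
For every $\e>0$ there is $c=c(\e)>0$ such that for all positive integers $k,m$ and
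all $N\le m^{c}$,
$$
J_{2k}\ll\Bigl(\frac{N^{2k-1}}{m}+1\Bigr)^{1/2}N^{k+\e}.
$$
The implied constant depends only on $k$ and $\e$.
\end{theorem}

To compare the two bounds for fixed $k$, suppose that $\Delta=N^{2k-1}/m$ lies between $1$
and $N^2$. Then~\eqref{eq:BG}, together with the inequality $J_{2k}\le N^2J_{2k-2}$, gives
$$
J_{2k}\le\min\{\Delta,N\}N^{k+o(1)},
$$
and Theorem~\ref{thm:main} replaces the minimum by $\Delta^{1/2}$. The same gain persists for
all larger $k$. It is greatest when $N=m^{1/(2j)}$ and $k>j$, where the bound
$N^{2k+o(1)}m^{-1/2}$ becomes $N^{2k-1/2+\e}m^{-1/2}$.

For $k=2$ and $N\le m$, Heath-Brown~\cite{HB1} obtained
$$
J_4\le\Bigl(\frac{N^{3}}{m}+1\Bigr)^{1/2}N^{2}m^{o(1)};
$$
see~\cite{CG,KSWX} for related estimates. Theorem~\ref{thm:main} is the analogue of this bound
for any number of variables. Heath-Brown's argument depends on a factorization that is
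special to sums of two reciprocals, and our proof is different. It gives the following
more general statement.

\begin{theorem}
\label{thm:frac}
For every $\e>0$ there is $c=c(\e)>0$ with the following property. Let $N\le T^{c}$, and for
each positive integer $x\le N$ let $\theta(x)$ be a reduced fraction with denominator $x$.
Then the number $K_{2k}$ of solutions of
\begin{equation}
\label{eq:K}
\|\theta(x_1)+\ldots+\theta(x_k)-\theta(x_{k+1})-\ldots-\theta(x_{2k})\|<\frac1T,
\qquad 1\le x_i\le N,
\end{equation}
satisfies
$$
K_{2k}\ll\Bigl(\frac{N^{2k}}{T}+1\Bigr)^{1/2}N^{k+\e}.
$$
The implied constant depends only on $k$ and $\e$.
\end{theorem}

In both theorems the proof allows $c(\e)\gg\e^{24}$ for $\e\le1$.

One expects that $J_{2k}\le(N^k+N^{2k}/m)N^{o(1)}$ for all $N\le m$. We do not prove this.
Nor do we improve~\eqref{eq:BG} when $N$ is a large power of $m$, such as $m^{1/4}$.
It is worth noting that the exponent $1/2$ in Theorem~\ref{thm:frac} cannot be lowered by an
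argument that also works over $\F_2[t]$. Indeed, for squarefree $x\in\F_2[t]$ the fraction
$x'/x=\sum_{i\ge0}s_it^{-i-1}$ is reduced, and $s_{2i}=s_i^2=s_i$. Hence sums of such fractions take only
$O(T^{1/2})$ values to precision $1/T$, and the analogue of $K_{2k}$ is $\gg N^{2k}T^{-1/2}$.

We turn to the applications. Consider the bilinear sum
$$
S=\sum_{x_1\le N_1}\sum_{x_2\le N_2}\alpha_1(x_1)\alpha_2(x_2)e_m(ax_1^*x_2^*),
\qquad |\alpha_i(x_i)|\le1,\quad\gcd(a,m)=1.
$$
The estimate of~\cite[Theorem~3 and Corollary~1]{BG2} is trivial when each of $N_1,N_2$ is
close to a number of the form $m^{1/(2j)}$. Theorem~\ref{thm:main} removes this exception
as soon as one of the two ranges is short.

\begin{theorem}
\label{thm:bil}
There is an absolute constant $c_0>0$ for which the following holds. Let $c>0$,
$m^c\le N_1\le m^{c_0}$ and $m^c\le N_2\le m$. Define the integers $k_1,k_2$ by
\begin{equation}
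\label{eq:k1k2}
N_1^{2k_1-3}<m\le N_1^{2k_1-1},\qquad N_2^{2k_2-2}<m\le N_2^{2k_2}.
\end{equation}
Then
$$
|S|\ll N_1^{-1/(5k_1k_2)}N_1N_2,
$$
with an implied constant depending only on $c$.
\end{theorem}

For linear sums of length $N>m^c$, the saving obtained in~\cite[Theorem~5]{BG2} is
$(\log m)^{-1/2}(\log\log m)^{O(1)}$; see~\cite{BG1,Kor} for prime moduli. For very short sums
we double the exponent of the logarithm.

\begin{theorem}
\label{thm:lin}
Let $c_0$ be as in Theorem~\ref{thm:bil}, $c>0$ and $m^c\le N\le m^{c_0}$. Then
$$
\max_{\gcd(a,m)=1}\Bigl|\sum_{n\le N}e_m(an^*)\Bigr|\ll\frac{\log\log m}{\log m}\,N,
$$
with an implied constant depending only on $c$.
\end{theorem}

In this range Theorem~\ref{thm:lin} contains the bound $N(\log N)^{-1+\e}$ stated by
Karatsuba~\cite{Kar2}, whose proof was questioned in~\cite{BG1,BG2}.

\section{Lemmas}

Until the end of the proof of Theorem~\ref{thm:main}, implied constants may depend on the
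parameters $\e,\eta,k,n,\ell,r,s,A$, but not on $N,m,T$ or on the fractions involved.
We may assume that $N$ is an integer, large in terms of these parameters.

The following standard facts will be used without reference. A positive integer
$D\le N^{O(1)}$ has $N^{o(1)}$ factorizations into a bounded number of factors. A unit
modulo $D$ has at most $N^{o(1)}$ square roots. At most $N^{o(1)}$ integers $g\le N^{O(1)}$ are
composed of primes dividing $D$. Finally, there are $O(X^{1/2})$ squarefull numbers up to $X$.

Write $\theta\in\Q/\Z$ as $a/u$ in lowest terms, with $u\ge1$. We put $\den\theta=u$ and define
$$
\psi(\theta)\in[0,1),\qquad \psi(\theta)\equiv\frac{\overline a}{u}\pmod 1 .
$$
If $\den\xi=q_1q_2$ with $\gcd(q_1,q_2)=1$, then $\xi=\xi_1+\xi_2$ for unique $\xi_i\in\Q/\Z$
with $\den\xi_i=q_i$. We call $\xi_1$ the $q_1$-component of $\xi$. The first lemma is a form of
the identity behind the twisted multiplicativity of Kloosterman sums.

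\begin{lemma}
\label{lem:psi}
Let $\theta,\xi\in\Q/\Z$ have coprime denominators $u,q$. Then $\den(\theta+\xi)=uq$ and
\begin{equation}
\label{eq:beta}
q^2\psi(\theta+\xi)=\psi(\theta)+\beta(\theta,\xi)
\end{equation}
for an integer $\beta(\theta,\xi)\in[0,q^2)$. If $\xi_1$ is the $q_1$-component of $\xi$, then
$$
\beta(\theta,\xi)\equiv\beta(\theta,\xi_1)\pmod{q_1^2}.
$$
\end{lemma}

\begin{proof}
Let $\theta=a/u$ and $\xi=b/q$. The fraction $(aq+bu)/(uq)$ is reduced, and
$\psi(\theta+\xi)=t/(uq)$ with $taq\equiv1\pmod u$. Thus $qt/u\equiv\overline a/u\pmod1$, which
gives~\eqref{eq:beta}. Applying~\eqref{eq:beta} twice, we find that
$\beta(\theta,\xi)=\beta(\theta,\xi_1)+q_1^2\beta(\theta+\xi_1,\xi-\xi_1)$.
\end{proof}

Majorizing an arc by a Fej\'er kernel gives the familiar inequality
\begin{equation}
\label{eq:fejer}
|\{j\le M:\ \|t_j-\gamma\|\le2\delta\}|\ll
\delta M+\delta\sum_{1\le h\le1/\delta}\Bigl|\sum_{j\le M}e(ht_j)\Bigr|,
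\end{equation}
valid for real $t_j,\gamma$ and $0<\delta\le1$. We need two consequences of it.

\begin{lemma}
\label{lem:weyl}
Let $0<\delta\le1$ and $M\ge\delta^{-2}$. Suppose that $\|b\alpha\|>1/(\delta M^2)$ for all positive
integers $b\le\delta^{-2}$. Then, for any real $\gamma$, at most $\delta M^{1+o(1)}$ positive integers
$w\le M$ satisfy $\|\alpha w^2-\gamma\|\le2\delta$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a reduced fraction $a/b$ with $b\le\delta M^2$ and
$|b\alpha-a|\le1/(\delta M^2)$. By hypothesis $b>\delta^{-2}$. Weyl differencing and the usual
estimate for sums of minima (see~\cite[Chapter~2]{Vau}) give
\begin{align*}
\sum_{h\le1/\delta}\Bigl|\sum_{w\le M}e(h\alpha w^2)\Bigr|^2
&\ll\frac M\delta+M^{o(1)}\sum_{v\le2M/\delta}\min\Bigl\{M,\frac1{\|v\alpha\|}\Bigr\}\\
&\le M^{o(1)}\Bigl(\frac{M}{\delta b}+1\Bigr)(M+b)\le\delta M^{2+o(1)}.
\end{align*}
Now apply~\eqref{eq:fejer} and the Cauchy--Schwarz inequality.
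\end{proof}

\begin{lemma}
\label{lem:hash}
Let $Q=N^{\ell}$ and $q\le Q$, and let $\cB$ be a set of at least $N^{21}$ residues modulo $q^2$.
Consider the tuples $\z\in[1,N]^{2\ell}$ whose product $U$ is coprime to $q$. With at most
$Q^2N^{-5}$ exceptions, they have the following property: each arc of $\R/\Z$ of length $2N^{-5}$
contains $\beta\overline U^2/q^2$ for at most $C_0N^{-5}|\cB|$ elements $\beta\in\cB$.
Here $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $W(v)=\sum_{\beta\in\cB}e_{q^2}(v\beta)$. By~\eqref{eq:fejer} with $\delta=N^{-5}$ and the
Cauchy--Schwarz inequality, the property holds unless
\begin{equation}
\label{eq:bad}
\sum_{h\le N^5}|W(h\overline U^2)|^2>N^{-5}|\cB|^2 .
\end{equation}
For given $h$ and $v$, the congruence $h\overline U^2\equiv v\pmod{q^2}$ confines $U$ to $N^{o(1)}$
classes modulo $q^2/\gcd(h,q^2)$. Since $U\le Q^2$ and $q\le Q$, it holds for at most
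$N^{5+o(1)}Q^2/q^2$ tuples $\z$. By Parseval's identity, the sum of the left side of~\eqref{eq:bad}
over $\z$ is therefore at most $N^{10+o(1)}Q^2|\cB|$. So~\eqref{eq:bad} holds for at most
$N^{15+o(1)}Q^2/|\cB|\le Q^2N^{-5}$ tuples.
\end{proof}

We now formulate the result on which Theorem~\ref{thm:frac} rests. A \emph{system of order $n$}
consists of elements $\theta_0$ and $\theta_i(x)$ of $\Q/\Z$, for $1\le i\le n$ and $1\le x\le N$, with
$$
\den\theta_i(x)=x,\qquad \den\theta_0\le N^{A}.
$$
Here $A$ is an arbitrary constant. It will affect only implied constants, and never the
order that we require. A tuple $\x\in[1,N]^n$ is \emph{admissible} if $\den\theta_0,x_1,\ldots,x_n$
are pairwise coprime. Put
$$
\theta_{\x}=\theta_0+\theta_1(x_1)+\ldots+\theta_n(x_n).
$$
The measure of the system is defined, for $E\subset[0,1)$, by
$$
\nu(E)=N^{-n}|\{\x\ \text{admissible}:\ \psi(\theta_{\x})\in E\}|.
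$$
By a \emph{cell} we mean an interval $[jN^{-5},(j+1)N^{-5})$ with $0\le j<N^5$. Lebesgue measure
is denoted by $\mes$.

\begin{proposition}
\label{prop:flat}
For every $\e>0$ there is $n=n(\e)$ such that, for every system of order $n$ and every
union of cells $E$,
$$
\nu(E)\ll N^{\e}(\mes E)^{1/2}.
$$
\end{proposition}

\section{Proof of Proposition~\ref{prop:flat}}

We first treat a single interval, allowing the loss of a factor $N^2$. This loss is negligible
for intervals much shorter than a cell. We then show that an excess of mass on a union of
cells would produce an excess of mass on such a short interval, for another system.

For $0<\eta\le1$ and a positive integer $K$, let $\mathbf P(\eta,K)$ be the following statement.

\begin{quote}
For every positive integer $s$, every system of order at least $Ks$, every $H\in[1,N^s]$ and
every interval $I\subset[0,1)$ of length at most $H^{-2}$, one has $\nu(I)\ll N^2H^{\eta-1}$.
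\end{quote}

The statement $\mathbf P(1,1)$ is trivial.

\subsection{A moment estimate}

Given a system of order $n+\ell$, we write its tuples as $(\x,\y)$ with $\x\in[1,N]^n$ and
$\y\in[1,N]^{\ell}$. Let $\cX$ be the set of $\x$ that are admissible for the system formed by
$\theta_0,\ldots,\theta_n$. Let $\cY$ be the set of $\y$ with pairwise coprime entries. Put
$$
Q=N^{\ell},\qquad q=q(\y)=y_1\cdots y_{\ell},\qquad
\xi_{\y}=\theta_{n+1}(y_1)+\ldots+\theta_{n+\ell}(y_\ell).
$$
For admissible $(\x,\y)$ we abbreviate $\beta(\theta_{\x},\xi_{\y})$ to $\beta(\x,\y)$.
Let $q_D$ denote the largest divisor of $q$ coprime to $D$. For $D\le N^{O(1)}$ the quotient
$q/q_D$ takes $N^{o(1)}$ values, so that
\begin{equation}
\label{eq:qD}
\sum_{\y\in\cY}q_D^{\eta-1}\le Q^{\eta}N^{o(1)}.
\end{equation}

The next lemma says that $\beta(\x,\y)$ can rarely be predicted from $\y$ and a limited amount
of information $\phi(\x)$ about $\x$. Its proof counts stars in a bipartite graph, in the
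manner of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}
\label{lem:moment}
Assume $\mathbf P(\eta,K)$, and let $r$ be a positive integer with $n\ge Kr\ell$. Let $\phi$ map $\cX$ to
a finite set $\Phi$. For $\x\in\cX$ let $\cG(\x)$ be a set of tuples $\y$ such that $(\x,\y)$ is
admissible. Suppose that for each $\varphi\in\Phi$ and each positive integer $D\le Q^r$ there is a
set $\cL(\varphi,D)\subset\cY\times\Z$ such that
\begin{itemize}
\item[(i)] $\sum_{(\y,\beta)\in\cL(\varphi,D)}q_D^{\eta-1}\le\Sigma$;
\item[(ii)] for every $\x\in\cX$ with $\phi(\x)=\varphi$, all but at most $R$ tuples $\y\in\cG(\x)$
satisfy $(\y,\beta(\x,\y))\in\cL(\varphi,D)$.
\end{itemize}
Then
$$
N^{-n}\sum_{\x\in\cX}|\cG(\x)|\ll R+(N^2|\Phi|)^{1/r}\,\Sigma .
$$
\end{lemma}

\begin{proof}
For a sequence $\y_1,\ldots,\y_r$ in $\cY$ define
$$
D_0=1,\qquad w_j=q(\y_j)_{D_{j-1}},\qquad D_j=D_{j-1}w_j .
$$
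The numbers $w_j$ are pairwise coprime and $D_j\le Q^j$. Let $V$ be the number of sequences
$(\x,\y_1,\ldots,\y_r)$ with
$$
\y_j\in\cG(\x),\qquad(\y_j,\beta(\x,\y_j))\in\cL(\phi(\x),D_{j-1})\qquad(1\le j\le r).
$$
Choosing the $\y_j$ in turn and using (ii), we get
$$
V\ge\sum_{\x\in\cX}(|\cG(\x)|-R)_+^r,\qquad\text{where }t_+=\max\{t,0\}.
$$

For an upper bound, fix $\varphi=\phi(\x)$, the tuples $\y_j$ and the values
$\beta_j=\beta(\x,\y_j)$, and count the corresponding $\x$. Let $\xi$ be the sum over $j$ of the
$w_j$-components of $\xi_{\y_j}$. Then $\den\xi=D_r$, and this number is coprime to
$\den\theta_{\x}$ for each $\x$ being counted. By Lemma~\ref{lem:psi},
$$
\beta(\theta_{\x},\xi)\equiv\beta_j\pmod{w_j^2}\qquad(1\le j\le r).
$$
These congruences determine $\beta(\theta_{\x},\xi)$. By~\eqref{eq:beta}, the point
$\psi(\theta_{\x}+\xi)$ therefore lies in a fixed interval of length $D_r^{-2}$. Moreover $\x$ is
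admissible for the system $\theta_0+\xi,\theta_1,\ldots,\theta_n$, for which $A$ is replaced by $A+r\ell$.
Applying $\mathbf P(\eta,K)$ to this system with $s=r\ell$, we see that the number of $\x$ is
$$
\ll N^{n+2}(w_1\cdots w_r)^{\eta-1}.
$$
We sum this over $(\y_r,\beta_r),\ldots,(\y_1,\beta_1)$ in that order, using (i), and then over
$\varphi$. This gives $V\ll N^{n+2}|\Phi|\Sigma^r$, and H\"older's inequality completes the proof.
\end{proof}

\subsection{Short intervals}

\begin{lemma}
\label{lem:iter}
The statement $\mathbf P(\eta,K)$ implies $\mathbf P(11\eta/12,5K)$. Consequently, for every
$\eta\in(0,1]$ the statement $\mathbf P(\eta,K)$ holds with some $K\le5\eta^{-19}$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by iteration, starting at $\mathbf P(1,1)$.
To prove the first, take a system of order at least $5Ks$ and an interval $I$ of length at most
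$H^{-2}$, where $H\le N^s$. We may assume $H\ge N^2$, since otherwise the required bound is
trivial. Fix $\tau\in I$, put $\delta=H^{-\eta/3}$, and define $\ell$ and $Q=N^\ell$ by
\begin{equation}
\label{eq:Q}
\delta^{1/2}H/N<Q\le\delta^{1/2}H .
\end{equation}
Then $1\le\ell\le s$, so the order of the system is $n+\ell$ with $n\ge4K\ell$. We shall apply
Lemma~\ref{lem:moment} with $r=4$ and
$$
\cG(\x)=\{\y:\ (\x,\y)\ \text{admissible},\ \psi(\theta_{\x}+\xi_{\y})\in I\},\qquad
\phi(\x)=\lfloor\psi(\theta_{\x})/\delta\rfloor .
$$
Thus $|\Phi|\le2/\delta$. Since $q^2H^{-2}\le\delta$, it follows from~\eqref{eq:beta} that for
$\y\in\cG(\x)$ the numbers $\beta=\beta(\x,\y)$ and $\varphi=\phi(\x)$ satisfy
\begin{equation}
\label{eq:near}
|q^2\tau-\beta-\varphi\delta|\le2\delta .
\end{equation}

Let $D\le Q^4$. For $\y\in\cY$ write $q=gw$ with $w=q_D$, and let $M$ be the power of two with
$M/2<w\le M$. We call $(g,M)$ the type of $\y$. There are $N^{o(1)}$ types, and $gM<2Q$ for each
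of them. A type is \emph{regular} if $M\ge\delta^{-2}$ and
$$
\|bg^2\tau\|>\frac1{\delta M^2}\qquad\text{for all positive integers }b\le\delta^{-2}.
$$
Let $\cL(\varphi,D)$ be the set of pairs $(\y,\beta)$ that satisfy~\eqref{eq:near} and in which $\y$ has
regular type. By Lemma~\ref{lem:weyl} with $\alpha=g^2\tau$, a regular type allows at most
$\delta MN^{o(1)}$ values of $w$. Each of them arises from $N^{o(1)}$ pairs $(\y,\beta)$. Hence (i) holds with
$$
\Sigma=\delta Q^{\eta}N^{o(1)}.
$$

To verify (ii), fix $\x$ and a type $(g,M)$ that is not regular. We claim that the
$\y\in\cG(\x)$ of this type give at most $\delta^{-2}N^{o(1)}$ values of $w$. This is clear if $M<\delta^{-2}$.
Otherwise fix integers $a,b$ with
$$
1\le b\le\delta^{-2},\qquad|bg^2\tau-a|\le\frac1{\delta M^2}.
$$
Write $\psi(\theta_{\x})=t_0/u$ and $\psi(\theta_{\x}+\xi_{\y})=t/(uq)$ in lowest terms.
By~\eqref{eq:beta} we have $qt\equiv t_0\pmod u$. The integer $v=bgt-auw$ satisfies
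$$
\frac{|v|}{uw}=\Bigl|bg^2\frac{t}{uq}-a\Bigr|\le\frac{bg^2}{H^2}+\frac1{\delta M^2}\le\frac5{\delta M^2},
$$
because $g^2H^{-2}\le4Q^2(MH)^{-2}\le4\delta M^{-2}$. Therefore
$$
|wv|\le5u/\delta,\qquad wv=bqt-auw^2\equiv bt_0\pmod u .
$$
As $u,t_0,b$ are fixed, the product $wv$ takes $O(1/\delta)$ values, all of size $N^{O(1)}$.
A nonzero value leaves $N^{o(1)}$ choices for $w$. If $v=0$, then $w\mid b$, since $w$ is coprime
to $gt$. This proves the claim, and so (ii) holds with $R=\delta^{-2}N^{o(1)}$.

Lemma~\ref{lem:moment} now gives
$$
Q\,\nu(I)\le N^{o(1)}\bigl(\delta^{-2}+N^{1/2}\delta^{3/4}Q^{\eta}\bigr).
$$
By~\eqref{eq:Q} and the choice of $\delta$, we conclude that
$$
\nu(I)\le N^{3/2+o(1)}H^{-1}\bigl(\delta^{-5/2}+\delta^{1/4}H^{\eta}\bigr)\ll N^2H^{11\eta/12-1}.
$$
\end{proof}

\subsection{Unions of cells}

We can now prove Proposition~\ref{prop:flat}. Let $0<\e\le1$ and put
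$$
\ell=\lceil100/\e\rceil,\qquad Q=N^\ell,\qquad r=4\ell\lceil2\ell/\e\rceil+2 .
$$
By Lemma~\ref{lem:iter}, the statement $\mathbf P(1/\ell,K)$ holds with some $K\le5\ell^{19}$. Put $n=Kr\ell$.
We prove the proposition for systems of order $n+3\ell$, a number which is $O(\e^{-23})$.

Let $\mu=\mes E$. We may assume that $N^{-5}\le\mu\le N^{-\e}$. Let $s$ be the least positive integer
with $\mu^sQ^2\le1$. Then
\begin{equation}
\label{eq:s}
2\ell/5\le s\le\lceil2\ell/\e\rceil,\qquad Q^{-1}<\mu^{(s-1)/2}\le N^{5/2}\mu^{s/2}.
\end{equation}

Write the tuples as $(\x,\y,\z)$, with $\x,\y$ as before and $\z\in[1,N]^{2\ell}$. Let $U$ be the
product of the entries of $\z$, and put $\zeta_{\z}=\sum_i\theta_{n+\ell+i}(z_i)$. If $q(\y)\ge N^3$, define
$$
\cZ(\x,\y)=\{\z:\ (\x,\y,\z)\ \text{admissible},\ \psi(\theta_{\x}+\xi_{\y}+\zeta_{\z})\in E\}.
$$
Otherwise let $\cZ(\x,\y)$ be empty. Put $f(\x,\y)=Q^{-2}|\cZ(\x,\y)|$. The tuples with $q<N^3$
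contribute at most $N^{3-\ell+o(1)}\le\mu$ to $\nu(E)$. Thus
\begin{equation}
\label{eq:nuE}
\nu(E)\le2\mu+\frac1{N^nQ}\sum_{\x,\y}(f(\x,\y)-\mu)_+ .
\end{equation}

Let $\z\in\cZ(\x,\y)$, and put $\beta=\beta(\x,\y)$ and $\gamma=\beta(\theta_{\x},\zeta_{\z})$. Note that
$0\le\gamma<U^2\le Q^4$ and that $\gamma$ does not depend on $\y$. By Lemma~\ref{lem:psi},
$$
\beta(\theta_{\x},\xi_{\y}+\zeta_{\z})=\gamma+U^2w,\qquad
0\le w<q^2,\qquad U^2w\equiv\beta-\gamma\pmod{q^2}.
$$
By~\eqref{eq:beta}, the point $\psi(\theta_{\x}+\xi_{\y}+\zeta_{\z})$ lies in $[w/q^2,(w+1)/q^2)$. Hence
\begin{equation}
\label{eq:test}
(\beta-\gamma)\overline U^2/q^2\in E'\pmod1,
\end{equation}
where $E'$ is obtained by extending each cell of $E$ to the left by $N^{-5}$. The set $E'$ is a
union of $\mu N^5$ arcs of length $2N^{-5}$.

We show that $s$ conditions of the form~\eqref{eq:test} almost determine $\beta$. Given $q$,
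tuples $\z_1,\ldots,\z_s$ whose products $U_1,\ldots,U_s$ are coprime to $q$, and integers
$\gamma_1,\ldots,\gamma_s$, define for $0\le j\le s$
$$
\cB_j=\{\beta\in\Z\cap[0,q^2):\ (\beta-\gamma_i)\overline U_i^2/q^2\in E'\ (\mathrm{mod}\ 1)\ \text{for all }i\le j\}.
$$
Suppose that $|\cB_{j-1}|\ge N^{21}$ and that $\z_j$ is not one of the exceptions of
Lemma~\ref{lem:hash} for $\cB_{j-1}$. Then $|\cB_j|\le C_0\mu|\cB_{j-1}|$, whatever the value of $\gamma_j$.
The number of exceptions is at most $\mu Q^2$.

Fix $\x,\y$, choose $\z_1,\ldots,\z_s\in\cZ(\x,\y)$ in turn, avoiding these exceptions, and take
$\gamma_j=\beta(\theta_{\x},\zeta_{\z_j})$. We obtain at least $(f(\x,\y)-\mu)_+^sQ^{2s}$ sequences for which
\begin{equation}
\label{eq:list}
|\cB_s|\le\max\{N^{21},C_0^s\mu^sq^2\}=N^{21}.
\end{equation}
Summing over $\x,\y$ and averaging over the $Q^{2s}$ sequences, we find one sequence
$\z_1,\ldots,\z_s$ such that
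$$
\sum_{\x,\y}(f(\x,\y)-\mu)_+^s\le\sum_{\x\in\cX}|\cG(\x)|.
$$
Here $\cG(\x)$ is the set of $\y$ for which $\z_1,\ldots,\z_s\in\cZ(\x,\y)$ and~\eqref{eq:list} holds.

With this sequence fixed, we apply Lemma~\ref{lem:moment}. Let $\phi(\x)=(\gamma_1,\ldots,\gamma_s)$
if $\cG(\x)$ is nonempty, and $\phi(\x)=(0,\ldots,0)$ otherwise. Then $|\Phi|\le Q^{4s}$, so
$(N^2|\Phi|)^{1/r}\le N$. The set $\cB_s$ now depends only on $q$ and $\varphi=\phi(\x)$. For every $D$,
let $\cL(\varphi,D)$ consist of the pairs $(\y,\beta)$ such that $q$ is coprime to $U_1\cdots U_s$,
$|\cB_s|\le N^{21}$ and $\beta\in\cB_s$. By~\eqref{eq:test}, condition (ii) holds with $R=0$.
By~\eqref{eq:qD} with $\eta=1/\ell$, condition (i) holds with $\Sigma=N^{22+o(1)}$.
Together with~\eqref{eq:s}, this gives
$$
\frac1{N^nQ}\sum_{\x,\y}(f(\x,\y)-\mu)_+^s\le\frac{N^{23+o(1)}}{Q}\le N^{26}\mu^{s/2}.
$$
By~\eqref{eq:nuE} and H\"older's inequality, $\nu(E)\le2\mu+N^{26/s}\mu^{1/2}$. Since
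$26/s\le65/\ell\le\e$, Proposition~\ref{prop:flat} is proved.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:frac}}

We begin with Theorem~\ref{thm:frac}. It is enough to prove it for $0<\e\le1$, with $3\e$ in place
of $\e$ in the conclusion. Let $n=n(\e)$ be given by Proposition~\ref{prop:flat}, and put $c=\e/(24n)$.

Call a solution of~\eqref{eq:K} \emph{exact} if the left side vanishes. In an exact solution no
prime divides just one of the $x_i$, so $x_1\cdots x_{2k}$ is squarefull. Hence there are at
most $N^{k+o(1)}$ exact solutions (this is a well-known argument; compare~\cite{HB2,Kar1}).
If $N^{2k}\le T$, every solution is exact and we are done.

Next, we have $K_{2k+2}\ll N^2K_{2k}$. To see this, cut $\R/\Z$ into $\lfloor T\rfloor+1$ equal arcs,
and let $n_j$ count the $k$-tuples for which $\theta(x_1)+\ldots+\theta(x_k)$ lies in the $j$-th arc.
Then $\sum n_j^2\le K_{2k}$. If the expression inside the norm in~\eqref{eq:K} is shifted by any
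real number, the number of solutions is $O(\sum n_j^2)$ by the Cauchy--Schwarz inequality.
Fixing two variables gives the assertion.

It therefore suffices to treat the case
$$
N^{2k-2}\le T<N^{2k}.
$$
Here $k>1/(2c)=12n/\e$. Put $\rho=N^{2k-2}/T$, so that $N^{-2}<\rho\le1$. We must show that the
number $K'$ of solutions that are not exact is $O(N^{k+1+3\e}\rho^{1/2})$.

\medskip

\emph{Step 1: elimination of $k-1$ variables.} For a solution that is not exact, write
$$
\vartheta=\theta(x_1)+\ldots+\theta(x_k)-\theta(x_{k+1})=\frac au,\qquad v=x_{k+2}\cdots x_{2k}\le N^{k-1},
$$
with $a/u$ reduced. By~\eqref{eq:K} there is an integer $b$ such that $z=av-bu$ satisfies
$0<|z|<uv/T$. In particular $u>T/v\ge N^{k-1}\ge v$. Since $av\equiv z\pmod u$, we have
$$
z\psi(\vartheta)\equiv v/u\pmod1 .
$$
Thus $x_1,\ldots,x_{k+1}$ and $z$ determine $v$, and leave $N^{o(1)}$ choices for the other variables.
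Let $Z$ be the power of two with $Z/2<uN^{k-1}/T\le Z$. Then
$$
2\le Z<2\rho N^2,\qquad|z|\le Z,\qquad v/u\le2\rho/Z .
$$
There are $O(\log N)$ values of $Z$. So for one of them
\begin{equation}
\label{eq:K'}
K'\le N^{o(1)}\sum_{x_1,\ldots,x_{k+1}\le N}F(\psi(\vartheta)),
\end{equation}
where $F(t)$ is the number of positive integers $z\le Z$ with $\|zt\|\le2\rho/Z$.

\medskip

\emph{Step 2: the mean value of $F$.} We claim that for every system of order $n$,
\begin{equation}
\label{eq:meanF}
\int F\,d\nu\le N^{\e+o(1)}\rho^{1/2}.
\end{equation}
Put $\sigma=3\rho/Z$, and let $F_1(t)$ be the number of positive integers $z\le Z$ with $\|zt\|\le\sigma$.
Since $ZN^{-5}\le\rho/Z$, we have $F(t)\le F_1(t')$ whenever $t,t'$ lie in the same cell. For $z\le z'$,
$$
\mes\{t\in[0,1):\ \|zt\|\le\sigma,\ \|z't\|\le\sigma\}\ll\sigma^2+\sigma\,\frac{\gcd(z,z')}{z'}.
$$
Indeed, after a change of variable we may assume that $\gcd(z,z')=1$. Then $t$ is within
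$\sigma/z'$ of a fraction $j/z'$ with $\|zj/z'\|\le2\sigma$, and there are at most $4\sigma z'+1$ such
$j$ modulo $z'$. Summing over $z$ and $z'$, we obtain
$$
\int_0^1F_1(t)^2\,dt\ll\sigma^2Z^2+\sigma Z\log Z\ll\rho\log N .
$$
Hence the union of the cells that meet $\{F\ge\lambda\}$ has Lebesgue measure
$O(\lambda^{-2}\rho\log N)$. By Proposition~\ref{prop:flat},
$$
\nu(\{F\ge\lambda\})\ll\lambda^{-1}N^{\e}(\rho\log N)^{1/2}.
$$
Summation over the positive integers $\lambda\le Z$ gives~\eqref{eq:meanF}.

\medskip

\emph{Step 3: common factors.} For a tuple in~\eqref{eq:K'} write $x_i=d_ix_i'$, where $x_i'$ is
the largest divisor of $x_i$ coprime to all $x_j$ with $j\ne i$, $j\le k+1$. The product
$d_1\cdots d_{k+1}$ is squarefull. So it exceeds $N^6$ for at most $N^{k-2+o(1)}$ tuples. As $F\le2N^2$,
these tuples contribute at most $N^{k+o(1)}$ to~\eqref{eq:K'}.

For each remaining tuple there is a set $\Omega$ of $n$ indices with
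$\prod_{i\in\Omega}d_i\le N^{6n/k}$. For $i\in\Omega$ split the corresponding term of $\vartheta$ into its
components,
$$
\pm\theta(d_ix_i')\equiv\frac{a_i}{d_i}+\theta_i(x_i')\pmod 1,\qquad0\le a_i<d_i,\quad\den\theta_i(x_i')=x_i'.
$$
Fix $\Omega$, the numbers $d_i,a_i$ for $i\in\Omega$, and the variables $x_i$ for $i\notin\Omega$.
There are at most $N^{k+1-n+12n/k+o(1)}$ ways to do so. Once $d_i$ is fixed, $\theta_i(x')$ depends
only on $x'$, and we set it equal to $1/x'$ where it has not been defined. Then
$$
\vartheta\equiv\theta_0+\sum_{i\in\Omega}\theta_i(x_i')\pmod 1,
$$
where $\theta_0$ is fixed and $\den\theta_0\le N^{k+1}$. This is a system of order $n$, and the
tuple $(x_i')_{i\in\Omega}$ is admissible for it. By~\eqref{eq:meanF}, the sum of $F(\psi(\vartheta))$ over
these tuples is at most $N^{n+\e+o(1)}\rho^{1/2}$. Altogether,
$$
K'\le N^{k+o(1)}+N^{k+1+12n/k+\e+o(1)}\rho^{1/2}\ll N^{k+1+3\e}\rho^{1/2}.
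$$
This proves Theorem~\ref{thm:frac}.

\medskip

We now deduce Theorem~\ref{thm:main}. We have
$$
J_{2k}=\frac1m\sum_{a=0}^{m-1}\Bigl|\sum_{x\le N}e_m(ax^*)\Bigr|^{2k}.
$$
By H\"older's inequality, at the cost of a factor $N^{o(1)}$ we may restrict all the variables
in~\eqref{eq:J} to one interval $[M,2M)$ with $1\le M\le N$. Put $\theta(x)=\overline m/x$ if
$\gcd(x,m)=1$, and $\theta(x)=1/x$ otherwise. The reciprocity relation
$$
\frac{x^*}{m}+\frac{\overline m}{x}\equiv\frac1{mx}\pmod1
$$
shows that each such solution of~\eqref{eq:J} satisfies~\eqref{eq:K} with $T=mM/(2k)$.
Let $c$ be the constant of Theorem~\ref{thm:frac}. If $N\le m^{c/2}$ and $m$ is large, as we may assume,
then $2M\le T^c$. The number of these solutions is thus
$$
\ll\Bigl(\frac{M^{2k-1}}{m}+1\Bigr)^{1/2}M^{k+\e}.
$$
This expression increases with $M$. Since $\e$ is arbitrary, Theorem~\ref{thm:main} follows.

\subsection{Proof of Theorem~\ref{thm:bil}}

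Let $c_0=\min\{c(1/20),1/2\}$, with $c(\e)$ as in Theorem~\ref{thm:main}. From now on implied
constants depend only on $c$. Two applications of H\"older's inequality and one of the
Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:holder}
\Bigl(\frac{|S|}{N_1N_2}\Bigr)^{2k_1k_2}\le m\cdot\frac{J_{2k_1}(N_1)}{N_1^{2k_1}}\cdot\frac{J_{2k_2}(N_2)}{N_2^{2k_2}};
\end{equation}
see the proof of~\cite[Theorem~3]{BG2}. The integers $k_1,k_2$ in~\eqref{eq:k1k2} are bounded in
terms of $c$. Theorem~\ref{thm:main} and~\eqref{eq:BG}, respectively, yield
\begin{equation}
\label{eq:two}
\frac{J_{2k_1}(N_1)}{N_1^{2k_1}}\ll N_1^{-9/20}m^{-1/2},\qquad
\frac{J_{2k_2}(N_2)}{N_2^{2k_2}}\le m^{-1/2+o(1)}.
\end{equation}
So the right side of~\eqref{eq:holder} is $O(N_1^{-2/5})$, and Theorem~\ref{thm:bil} is proved.

\section{Proof of Theorem~\ref{thm:lin}}

We need a variant of Theorem~\ref{thm:bil} in which $N_2$ may be very small. Suppose that
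$m^{c/2}\le N_1\le m^{c_0}$, that $\log m\le N_2\le m^{1/2}$, and that $\alpha_2$ is supported on primes.
Define $k_1,k_2$ by~\eqref{eq:k1k2}, so that $k_1\ll1$ and $k_2\le\log m/\log N_2$.
In~\eqref{eq:holder} we may now replace $J_{2k_2}(N_2)$ by the number of solutions in primes.
By~\cite[Theorem~2]{BG2}, this number is less than
$$
(2k_2)^{k_2}\Bigl(\frac{N_2^{2k_2-1}}{m}+1\Bigr)N_2^{k_2}\le2(2k_2)^{k_2}N_2^{2k_2}m^{-1/2}.
$$
Combining this with the first estimate in~\eqref{eq:two}, we obtain
\begin{equation}
\label{eq:primes}
\frac{|S|}{N_1N_2}\ll k_2N_1^{-1/(5k_1k_2)}\le N_2^{-\kappa}\log m
\end{equation}
for some $\kappa=\kappa(c)\in(0,1)$.

Put $Y_0=(\log m)^{5/\kappa}$, and let $\cP$ be the set of primes in $(Y_0,N^{1/2}]$. Let $\omega(y)$
be the number of primes of $\cP$ that divide $y$. We use Ramar\'e's weight (see~\cite[Chapter~17]{FI})
$$
\lambda(n)=\sum_{\substack{py=n\\ p\in\cP}}\frac1{\omega(y)+1}.
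$$
It lies in $[0,1]$, and it equals $1$ unless $\omega(n)=0$ or $p^2\mid n$ for some $p\in\cP$.
By the upper bound sieve, the number of such exceptional $n\le N$ is
$$
\ll N\frac{\log Y_0}{\log N}+\frac N{Y_0}\ll N\frac{\log\log m}{\log m}.
$$
It remains to estimate
$$
\sum_{n\le N}\lambda(n)e_m(an^*)=\sum_{p\in\cP}\ \sum_{y\le N/p}\frac{e_m(ap^*y^*)}{\omega(y)+1}.
$$
Let $\delta=(\log m)^{-2}$, and cover $\cP$ by $O(\log^3m)$ disjoint intervals $((1-\delta)Y,Y]$ with
$Y_0<Y\le N^{1/2}$. For $p$ in such an interval, replace the condition $y\le N/p$ by $y\le N/Y$.
The omitted pairs satisfy $(1-\delta)N<py\le N$, so their total weight is at most $\delta N+1$.
Each of the resulting sums is covered by~\eqref{eq:primes} with $N_1=N/Y$ and $N_2=Y$.
Together they contribute
$$
\ll NY_0^{-\kappa}\log^4m=\frac N{\log m}.
$$
This completes the proof of Theorem~\ref{thm:lin}.

\end{document}
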